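\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Topological Types of Embedded,\\ Doubly Periodic Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which orientable surfaces of finite topology are quotients of
non-flat, embedded, doubly periodic minimal surfaces in $\R^3$: the genus is
arbitrary, and the number of ends is any even number greater than two. To do
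so we construct, for all $g\ge0$ and $n\ge1$, an example of genus $g$ with two
top ends and $2n$ bottom ends. Its period problem has dimension $2g+n$ and is
solved by maximizing a renormalized Dirichlet integral.
\end{abstract}

\section{Introduction}

W. Meeks and H. Rosenberg \cite{mr} proved that the quotient of an embedded,
doubly periodic minimal surface, if it is orientable and has finite topology,
has an even number of top ends and an even number of bottom ends. These ends
are asymptotic to flat annuli, as in Scherk's surface, and the top ones may or
may not be parallel to the bottom ones. H. Lazard-Holly and Meeks \cite{lm}
showed that Scherk's surfaces are the only examples of genus zero. It is
natural to ask whether there is any further restriction on the genus and the
number of ends.

When the ends are parallel, their number is divisible by four. The examples of
genus one, due to H. Karcher \cite{k1} and to Meeks and Rosenberg, were
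classified in \cite{prt}. F. Wei \cite{wei} added a handle to one of them.
W. Rossman, E. Thayer and M. Wohlgemuth \cite{rtw} reached genus three and
showed how to add any number of ends. P. Connor and M. Weber \cite{cw} then
settled the parallel case, by producing every positive genus with every
positive multiple of four ends.

Much less is known when the ends are not parallel. Karcher \cite{k2} added a
handle to Scherk's surface, Weber and M. Wolf \cite{ww} added any number of
handles, and Connor \cite{con} found further examples numerically. All of
these have four ends. As far as we know, the only known quotients with
$6,10,14,\dots$ ends are coverings of four-ended ones. Such a covering has
even degree, and therefore even genus. Thus even the existence of a torus with
six ends was open.

We add handles and ends to Scherk's surface at the same time. The resulting
surfaces $S_n^g$ have genus $g$, two top ends and $2n$ bottom ends (Theorem
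\ref{thm:examples}), and they complete the list of topological types (Theorem
\ref{thm:types}):
\begin{quote}\em
There is a non-flat, embedded, doubly periodic minimal surface whose quotient
is orientable, of genus $g$ and with $r$ ends, if and only if $r$ is even and
$r\ge4$. If the quotient is taken by the full lattice of
orientation-preserving translations, the only additional restriction is that
$r=4$ when $g=0$.
\end{quote}

The period problems in \cite{rtw} have dimension one or two, and are solved by
the intermediate value theorem or by a degree argument. Ours have dimension
$2g+n$, and we solve all of them by finding the maximum of a function. That
the critical points of a Dirichlet integral with respect to conformal
parameters are minimal surfaces goes back to Douglas and Courant \cite{cou}.
We obtain the maximum by showing that a small new handle strictly increases
the function. The same pattern is used in eigenvalue optimization by Fraser
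and Schoen \cite{fs} and, for surfaces with reflection symmetry, by Karpukhin,
Kusner, McGrath and Stern \cite{kkms}. Embeddedness comes from the argument of
Krust \cite{dhkw}, as in \cite{rtw,ww}. For $n=1$ we get a short new existence
proof for surfaces of the type found by Weber and Wolf.

We do not treat non-orientable quotients, and we do not prove that $S_n^g$ is
unique or that it deforms. The finer question of how the ends can be divided
between top and bottom is answered only in part, in Section \ref{sec:types}.

\section{Outline of the construction}

The surface $S_n^g$ is symmetric under reflection in the four faces of the
prism
\[
 [0,1]\times[0,n]\times\R ,
\]
and we construct the quarter of it that lies in this prism. The quarter is a
disk. It has one top end, a strip that joins the faces $x_2=0$ and $x_2=n$,
and $n$ bottom ends, strips that join the faces $x_1=0$ and $x_1=1$. In
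Scherk's surface the boundary passes once from the face $x_2=0$ to the face
$x_1=0$. We let it pass back and forth $2g+1$ times, and this creates $g$
handles.

In the conjugate surface method one starts with a minimal disk, and the period
problem is to bring its boundary curves into the correct planes. We proceed in
the opposite order. We start with a harmonic map of the half-plane whose
boundary curves already lie in the correct planes, and the period problem is
to make this map conformal. The unknowns are the boundary points at which the
ends and the changes of face occur.

The Dirichlet integral of this map is infinite, but it becomes finite if the
height function is counted with a minus sign. A new handle of conformal size
$\epsilon$ adds at least $c/\log(1/\epsilon)$ to the integral of the first
coordinate, and removes at most $C\epsilon$ from that of the second. A
maximizing sequence therefore cannot lose a handle. An explicit formula shows
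that it cannot lose an end either.

\medskip\noindent
{\bf Remark on notation:} {\em As in \cite{rtw}, the subscript of $S_n^g$
counts ends, here the bottom ends of one quarter, and the superscript records
the handles. We write $H$ for the upper half-plane, $z=x+iy$ for its
coordinate, and $D(f)=\int_H|\nabla f|^2$.}

\section{Background results used in the construction}

By a {\em doubly periodic surface} we mean a connected, non-flat, properly
embedded minimal surface in $\R^3$, together with a rank two lattice $\Lambda$
of horizontal translations that preserve the surface and its unit normal, such
that the quotient has finite topology. Genus and ends refer to this quotient.
We call $\Lambda$ {\em maximal} if it contains every translation that
preserves the surface and its unit normal.

\begin{theorem}[Meeks--Rosenberg \cite{mr}]\label{thm:mr}
Every end of a doubly periodic surface is asymptotic to a flat annulus. The
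number of top ends and the number of bottom ends are even and positive.
\end{theorem}

\begin{theorem}[Lazard-Holly--Meeks \cite{lm}]\label{thm:lm}
A doubly periodic surface of genus zero is one of Scherk's surfaces. In
particular, it has four ends if its lattice is maximal.
\end{theorem}

\noindent
{\bf Mixed boundary problems:} Divide $\R$ into open intervals by finitely
many points. On some of the intervals prescribe constant values, not all
equal, and on the others prescribe the Neumann condition $f_y=0$. There is
exactly one bounded harmonic function $f$ on $H$ with these data. It is the
solution of the Dirichlet problem on the sphere slit along the intervals of
the first kind. The following facts come from the maximum principle and
Schwarz reflection. They also hold at $\infty$, in the coordinate $1/z$.
\begin{enumerate}
\item[(a)] Off the closed slits, $f$ lies strictly between the smallest and
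the largest prescribed value. On an interval that carries one of these two
values, $f_y\ne0$ by Hopf's lemma.
\item[(b)] At a point $p$ where a constant value meets the Neumann condition,
$f$ extends harmonically to a full disk in the coordinate $\sqrt{z-p}$. If the
value is the smallest or the largest, the differential at the center is not
zero, again by Hopf's lemma.
\item[(c)] At a point $p$ where the value jumps, $f$ differs from a multiple of
$\arg(z-p)$ by a function that extends harmonically across $p$.
\end{enumerate}

\begin{remark}\label{rmk:green}
We often apply Green's formula to $\int_H\nabla f\cdot\nabla w$, where $f$ is
as above and $w$ is a difference of two such functions with the same jumps as
$f$. The special points contribute no boundary terms. Indeed, at distance $r$
from a jump we have $w=O(r)$ and $\nabla f=O(1/r)$, while at the other special
points $w$ is bounded and $\nabla f=O(r^{-1/2})$. In particular, the integral
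is zero if $w$ vanishes wherever the value of $f$ is prescribed.
\end{remark}

\section{The period problem}

Fix $n\ge1$. A {\em configuration of genus $g$} is a choice of real numbers
\[
 t_0<t_1<\dots<t_{2g}<0=e_1<e_2<\dots<e_n<1 .
\]
It has $2g+n$ free parameters. We call $t_0,\dots,t_{2g}$ and $1$ the {\em
corners}, we write $e=(e_1,\dots,e_n)$ and $e_{n+1}=1$, and we put
\[
 A=(t_0,t_1)\cup(t_2,t_3)\cup\dots\cup(t_{2g},0),\qquad
 B=(-\infty,t_0)\cup(t_1,t_2)\cup\dots\cup(t_{2g-1},t_{2g}).
\]
Let $u$ and $v$ solve the mixed problems
\[
\begin{array}{c|cccc}
 & B & A & (e_k,e_{k+1}) & (1,\infty)\\ \hline
u & \text{Neumann} & 0 & 1\ (k\text{ odd}),\ \ 0\ (k\text{ even}) & \text{Neumann}\\
v & 0 & \text{Neumann} & \text{Neumann} & n
\end{array}
\]
and let
\[
 h=\frac1\pi\sum_{k=1}^n\log|z-e_k|,\qquad
 h^*=\frac1\pi\sum_{k=1}^n\arg(z-e_k).
\]
The harmonic map $X=(u,v,h)$ takes $H$ into the open prism. It is conformal,
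and hence minimal, exactly when
\[
 Q=u_z^2+v_z^2+h_z^2
\]
vanishes. Each of the three squares is real on $\R$ and extends to a rational
function. By (b) and (c), $u_z^2$ and $v_z^2$ have simple poles at the
corners, and
\begin{equation}\label{eq:ends}
\begin{array}{llll}
 2u_z=\dfrac{\pm i}{\pi(z-e_k)}+O(1), & v_z=O(1), &
 2h_z=\dfrac1{\pi(z-e_k)}+O(1) & \text{at } e_k,\\[10pt]
 u_z=O(z^{-2}), & 2v_z=\dfrac{in}{\pi z}+O(z^{-2}), &
 2h_z=\dfrac n{\pi z}+O(z^{-2}) & \text{at } \infty .
\end{array}
\end{equation}
So $Q$ has at most simple poles at the corners and at the $e_k$, it has no
other poles, and $Q=O(z^{-3})$ at $\infty$. The same expansions show that the
{\em energy}
\[
 \E=\int_H\big(|\nabla u|^2+|\nabla v|^2-|\nabla h|^2\big)
\]
converges absolutely. Let $\E_g$ be the supremum of $\E$ over the
configurations of genus $g$.

\begin{lemma}\label{lem:crit}
If a configuration of genus $g$ has energy $\E_g$, then $Q\equiv0$.
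\end{lemma}

To study $\E$ we compare $u$ and $v$ with two functions that do not depend on
the $t_j$. Let $\bar u$ and $\bar v$ satisfy the same conditions as $u$ and
$v$ on the positive axis, and let both vanish on the whole negative axis. The
function $\bar v$ does not depend on $e$ either. With $\omega=\sqrt{1-z}$,
which lies in the fourth quadrant, and $\omega_k=\sqrt{1-e_k}$, we have
\begin{equation}\label{eq:ubar}
 \bar u=\frac1\pi\sum_{k=1}^n(-1)^k\arg\frac{\omega-\omega_k}{\omega+\omega_k},
\end{equation}
where the arguments are taken in $[-\pi,0]$. Put
$\bar\E(e)=\int_H(|\nabla\bar u|^2+|\nabla\bar v|^2-|\nabla h|^2)$.

\begin{lemma}\label{lem:ebar}
There is a constant $C_n$ such that
\[
 \pi\bar\E(e)=C_n+2\sum_{k=1}^n\log\omega_k
 +4\sum_{j<k}\log\big(\omega_j+(-1)^{j+k}\omega_k\big).
\]
\end{lemma}

These two lemmas are computations, and we give them in the appendix. Since
$1=\omega_1>\dots>\omega_n>0$, every logarithm in Lemma \ref{lem:ebar} is at
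most $\log2$. Hence $\bar\E$ is bounded above, and it tends to $-\infty$ as
$\min_k(e_{k+1}-e_k)\to0$.

By Remark \ref{rmk:green}, $\int\nabla u\cdot\nabla(u-\bar u)=0$, and likewise
for $v$. Therefore
\begin{equation}\label{eq:split}
 \E=\bar\E(e)-I-J,\qquad I=D(u-\bar u),\quad J=D(v-\bar v).
\end{equation}
We need a second description of $I$ and $J$. On the negative axis let
$\rho=\bar u_y$ and $\sigma=\bar v_y$. Call a Lipschitz function $\psi$ with
compact support in $\overline H$ a {\em test function for} an open set
$U\subset\R$ if $\psi|_\R$ has compact support in $U$. Then
\begin{equation}\label{eq:dual}
\begin{array}{ll}
 I=\displaystyle\sup_\psi\Big(2\int_{-\infty}^0\rho\psi\,dx-D(\psi)\Big),
 & \psi\text{ a test function for }B\cup(1,\infty),\\[10pt]
 J=\displaystyle\sup_\psi\Big(2\int_{-\infty}^0\sigma\psi\,dx-D(\psi)\Big),
 & \psi\text{ a test function for }A\cup(0,1),
\end{array}
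\end{equation}
and the suprema do not change if $\psi$ is required to vanish near a given
finite subset of $\R$. To see this, let $\phi=u-\bar u$. Green's formula gives
$\int\nabla\phi\cdot\nabla\psi=\int\rho\psi\,dx$, so the first expression in
parentheses equals $D(\phi)-D(\phi-\psi)$. Now take $\psi=\chi\phi$, where
$\chi$ is a logarithmic cutoff that vanishes near $\infty$, the corners, the
$e_k$ and the given finite set. Because $\phi$ is bounded and has finite
Dirichlet integral, $D(\phi-\psi)$ can be made as small as we like. The
argument for $J$ is the same.

\begin{lemma}\label{lem:handle}
For every configuration of genus $g$ there is a configuration of genus $g+1$
with larger energy.
\end{lemma}

\begin{proof}
Fix $x_0<t_0$, and move the interval $T=(x_0-\epsilon,x_0+\epsilon)$ from $B$
to $A$. For small $\epsilon$ this gives a configuration of genus $g+1$, with
functions $u'$ and $v'$ and with the same $h$. Below, $c$ and $C$ are positive
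constants independent of $\epsilon$.

The difference $u'-u$ vanishes wherever $u$ is prescribed, so Remark
\ref{rmk:green} gives
\[
 \int_H\big(|\nabla u'|^2-|\nabla u|^2\big)=D(u'-u).
\]
By (a), $u(x_0)>0$. So $u-u'\ge c$ on $T$, while $u-u'=0$ on $(0,1)$. The
extremal distance in $H$ between these two intervals is $O(\log(1/\epsilon))$.
Hence $D(u'-u)\ge c/\log(1/\epsilon)$.

The difference $v'-v$ vanishes wherever $v'$ is prescribed, so
$\int\nabla v'\cdot\nabla(v'-v)=0$ and
\[
 \int_H\big(|\nabla v|^2-|\nabla v'|^2\big)=D(v'-v)
 =-\int_H\nabla v\cdot\nabla(v'-v)=\int_Tv_y\,v'\,dx\le C\epsilon .
\]
Here we used that $v$ is smooth near $x_0$ and that $0\le v'\le n$. The energy
therefore increases by at least $c/\log(1/\epsilon)-C\epsilon$, which is
positive for small $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:limit}
The number $\E_g$ is finite, and some configuration of genus at most $g$ has
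energy at least $\E_g$.
\end{lemma}

\begin{proof}
By (\ref{eq:split}), $\E_g\le\sup\bar\E<\infty$. Take a sequence of
configurations of genus $g$ whose energies tend to $\E_g$. Along it, $I$ and
$J$ are bounded and $\bar\E$ is bounded below. By Lemma \ref{lem:ebar} we may
pass to a subsequence for which $e$ converges to a point that still satisfies
$0=e_1<\dots<e_n<1$. By (\ref{eq:ubar}), $\rho$ then converges locally
uniformly on $(-\infty,0)$. We may also assume that each $t_j$ converges in
$[-\infty,0]$.

Let $F$ be the set of those limits of the $t_j$ that lie in $(-\infty,0)$.
Each component of $(-\infty,0)\setminus F$ is of one of two types: its compact
subsets eventually lie in $A$, or they eventually lie in $B$.

\medskip\noindent
{\bf Claim:} {\em The component adjacent to $0$ is of type $A$, and the
component adjacent to $-\infty$ is of type $B$.}
\medskip

Suppose that the component adjacent to $0$ is of type $B$. By (c), the limit
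of $\rho$ is at least $1/(2\pi|x|)$ on some interval $(-\delta,0)$ inside this
component. Let $\vartheta$ be a piecewise linear function of one variable that
equals $1$ on an interval of length $L$, falls to $0$ with slopes $\pm1$, and
has support in $(-\infty,\log\delta)$. Put
\[
 \psi=\frac1{2\pi}\,\vartheta(\log|z|)\arg z .
\]
This function vanishes on the positive axis, so far enough along the sequence
it is a test function for $B\cup(1,\infty)$. We have $D(\psi)=L/(4\pi)+O(1)$,
and the limit of $2\int\rho\psi\,dx$ is at least $L/(2\pi)$. By
(\ref{eq:dual}), $\liminf I\ge L/(4\pi)-O(1)$ for every $L$. This contradicts
the bound on $I$.

Next, $\sigma\ge1/(2\pi|x|)$ near $-\infty$, by (c). If the component adjacent
to $-\infty$ were of type $A$, the same $\psi$, with the support of
$\vartheta$ far to the right, would contradict the bound on $J$. This proves
the claim.

\medskip
By the claim, the type changes at an odd number $2g'+1$ of points of $F$, and
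$g'\le g$. These points and the limit of $e$ form a configuration of genus
$g'$. A test function in (\ref{eq:dual}) for this configuration, if it
vanishes near $F$, is also a test function for all late terms of the sequence.
So the values of $I$ and $J$ for the limit configuration are at most the lower
limits of $I$ and $J$. Since $\bar\E$ is continuous, (\ref{eq:split}) shows
that its energy is at least $\E_g$.
\end{proof}

\begin{theorem}\label{thm:period}
For every $g\ge0$ there is a configuration of genus $g$ with $Q\equiv0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:crit}, it is enough to show that $\E_g$ is attained. We use
induction, and assume that $\E_j$ is attained for all $j<g$. Then Lemma
\ref{lem:handle} gives $\E_0<\E_1<\dots<\E_g$. The configuration supplied by
Lemma \ref{lem:limit} therefore has genus exactly $g$, and it attains $\E_g$.
\end{proof}

\section{The Examples $S_n^g$}

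\begin{theorem}\label{thm:examples}
For all $g\ge0$ and $n\ge1$ there is a doubly periodic surface $S_n^g$ of
genus $g$, with lattice $\Lambda$ generated by $(2,0,0)$ and $(0,2n,0)$. It
has two top ends, parallel to the plane $x_1=0$, and $2n$ bottom ends,
parallel to the plane $x_2=0$. If $g\ge1$, then $\Lambda$ is maximal.
\end{theorem}

\begin{proof}
Take a configuration from Theorem \ref{thm:period}, so that $X=(u,v,h)$ is
harmonic and conformal. We prove the theorem in five claims.

\medskip\noindent
{\bf Claim 1:} {\em Repeated reflection in the faces of the prism extends $X$
to a connected, properly immersed minimal surface $S_n^g$ that is invariant
under $\Lambda$.}
\medskip

On each boundary interval one of $u$ and $v$ is constant, with a value that
defines a face. The other one and $h$ satisfy the Neumann condition. So $X$
extends across the interval by reflection in that face. At a corner $p$, two
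reflections extend $X$ to a full disk in the coordinate $\sqrt{z-p}$. The
lattice $\Lambda$ is generated by products of reflections in opposite faces.

There are no branch points. In $H$ the imaginary part of
$h_z=\frac1{2\pi}\sum(z-e_k)^{-1}$ is negative. On the boundary intervals we
use (a), and at the corners (b). The immersion is proper because $h\to-\infty$
at each $e_k$ and $h\to+\infty$ at $\infty$.

\medskip\noindent
{\bf Claim 2:} {\em The quotient $v_z/h_z$ is never real in $H$.}
\medskip

The function $h_z$ has $n-1$ simple zeros $d_k\in(e_k,e_{k+1})$,
$k=1,\dots,n-1$. At these points $v_z^2=-u_z^2\ne0$, by (a). So the rational
function $f=v_z^2/h_z^2$ has simple poles at the $2g+2$ corners and double
poles at the $d_k$. It has no other poles, and $f(\infty)=-1$ by
(\ref{eq:ends}). Thus $f$ has degree $2g+2n$.

Consider the $g$ intervals $(t_{2j-2},t_{2j-1})$, together with the $n$
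intervals into which the $d_k$ divide $(t_{2g},1)$. On each of them $v_z$ and
$h_z$ are real, so $f\ge0$, and $f\to+\infty$ at both endpoints. Each also
contains a zero of $f$. For an interval of the first kind this is Rolle's
theorem, since $v$ vanishes at both endpoints. An interval of the second kind
contains one of the $e_k$. Hence every value in $[0,\infty)$ is taken $2g+2n$
times on $\R$, counted with multiplicity, and is therefore not taken in $H$.

\medskip\noindent
{\bf Claim 3:} {\em The map $(v,h)$ is injective on $H$.}
\medskip

Let $V=v+iv^*$ and $W=h+ih^*$ be holomorphic. The function $v^*$ is continuous
on $\overline H$ and constant on $[t_{2g},1]$, and we normalize it to vanish
there. On $\R$ we have $v^*_x=-v_y$. So $v^*$ decreases on the intervals of
$B$, is constant on those of $A$, and increases on $(1,\infty)$. By
(\ref{eq:ends}), $v^*\to+\infty$ at $\infty$. It follows that $v^*>0$ in $H$.
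Also $0<h^*<n$ in $H$, with $h^*=n$ on $(-\infty,0)$ and $h^*=0$ on
$(1,\infty)$. Therefore
\[
 \Psi=(v^*,h^*):H\to(0,\infty)\times(0,n)
\]
is a proper map. Its Jacobian is $\im(\overline{V'}W')$, which does not vanish
by Claim 2. So $\Psi$ is a diffeomorphism onto this convex domain.

Now we use Krust's argument. Given distinct $p,q\in H$, let $\gamma$ be the
path from $p$ to $q$ that $\Psi$ maps to a segment, with constant velocity
$(\alpha,\beta)$. Along $\gamma$,
\[
 \frac d{ds}(\beta v-\alpha h)=\dot v\,\dot h^*-\dot v^*\dot h
 =|\dot\gamma|^2\im(\overline{V'}W')\ne0 .
\]
So $\beta v-\alpha h$ takes different values at $p$ and $q$.

\medskip\noindent
{\bf Claim 4:} {\em $S_n^g$ is embedded, and it has the stated genus and ends.}
\medskip

The mirror images of $X(H)$ lie in distinct open prisms, and each is embedded
by Claim 3. So all double points lie in the mirror planes. Suppose that two
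disjoint small disks of the immersed surface meet. They do not coincide near a
common point, since they would then meet in an open prism. Being minimal, they
therefore meet along an arc. Only isolated points of the surface lie on the
vertical edges of the prisms, so some subarc lies in an open face. Both disks
are orthogonal to that face, so they are tangent along the subarc. By
uniqueness in Bj\"orling's problem they coincide near it, a contradiction.

Each reflection maps the unit normal field to itself, since it fixes the
normal along the mirror curves. So $\Lambda$ preserves the normal, and the
quotient is orientable. Modulo $\Lambda$, reflections in opposite faces agree,
and the quotient consists of four copies of $H$. With the punctures filled in,
each copy is a polygon with $2g+2$ vertices. Each edge belongs to two copies
and each vertex to four. The Euler characteristic of the closed surface is
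$4-2(2g+2)+(2g+2)=2-2g$.

Each of the points $\infty,e_1,\dots,e_n$ lies inside an edge, and so gives
two ends. The top ends are asymptotic to the planes $x_1=\pm u(\infty)$, and
the bottom ends to the planes $x_2=\pm v(e_k)$.

\medskip\noindent
{\bf Claim 5:} {\em If $g\ge1$, then $\Lambda$ is maximal.}
\medskip

Let $\tau=(\tau_1,\tau_2,\tau_3)$ be a translation that preserves the surface
and its normal. The normal is vertical exactly at the images of the corners
and of the $d_k$. These points lie at finitely many heights, so $\tau_3=0$.
The top ends lift to the planes $x_1\in u(\infty)+2\Z$ and
$x_1\in-u(\infty)+2\Z$, and these two families have opposite limit normals.
Hence $\tau_1\in2\Z$, and we may assume that $\tau_1=0$.

Then $\tau$ permutes the compact components of $S_n^g\cap\{x_1=0\}$. This
intersection is made of mirror images of the boundary arcs on which $u=0$.
Each of the $g$ arcs $X([t_{2j-2},t_{2j-1}])$ begins and ends on the face
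$x_2=0$, and so yields closed curves symmetric about the planes $x_2\in2n\Z$.
Every other arc runs out to an end. Thus there are compact components, and the
range of $x_2$ on each of them has its midpoint in $2n\Z$. It follows that
$\tau_2\in2n\Z$.
\end{proof}

\noindent
{\bf Weierstrass data for $S_n^g$:} The quotient is the hyperelliptic curve
\[
 w^2=(z-1)\prod_{j=0}^{2g}(z-t_j),
\]
punctured over $\infty,e_1,\dots,e_n$. Take $w\sim z^{g+1}$ on $H$. Let
$R=\prod_k(z-e_k)$ and $K=\prod_j(z-c_j)$, where $c_j$ is the zero of $v_z$ in
$(t_{2j-2},t_{2j-1})$. Comparing poles, zeros and boundary values gives
\[
 2u_z=\frac{P}{\pi wR},\qquad 2v_z=\frac{inK}{\pi w},\qquad
 2h_z=\frac{R'}{\pi R},
\]
where $P$ is a real polynomial of degree at most $g+n-1$. The equation $Q=0$
becomes $P^2+w^2R'^2=n^2K^2R^2$. The Gauss map and the height differential are
\[
 G=\frac{wR'}{P+nKR},\qquad 2h_z\,dz=\frac{R'}{\pi R}\,dz .
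\]

\section{The topological types}\label{sec:types}

\begin{theorem}\label{thm:types}
Let $g\ge0$ and $r\ge0$ be integers.
\begin{enumerate}
\item[(1)] There is a doubly periodic surface of genus $g$ with $r$ ends if
and only if $r$ is even and $r\ge4$.
\item[(2)] There is one whose lattice is maximal if and only if either $g=0$
and $r=4$, or $g\ge1$, $r$ is even and $r\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems \ref{thm:mr} and \ref{thm:lm}. For
the converse in (1), write $r=2n+2$ and take $S_n^g$. In (2), take the same
surface when $g\ge1$, and Scherk's surface when $g=0$.
\end{proof}

One may also prescribe the top and bottom ends separately. For two top ends,
Theorem \ref{thm:examples} shows that there is no restriction beyond Theorem
\ref{thm:mr}. For more top ends we have a partial result.

\begin{corollary}
For all $m,n\ge1$ and $j\ge0$ there is a doubly periodic surface with $2m$ top
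ends, $2n$ bottom ends orthogonal to them, and genus $(m-1)(n-1)+mj$.
\end{corollary}

\begin{proof}
Take $S_n^j$ with the lattice generated by $(2m,0,0)$ and $(0,2n,0)$. In this
$m$-fold covering each top end lifts to $m$ ends and each bottom end to one.
Its Euler characteristic is $-2m(j+n)$, which gives the genus.
\end{proof}

For $j=0$ this is the genus of a covering of Scherk's surface. We expect that
no smaller genus is possible. Theorem \ref{thm:lm} confirms this for surfaces
of genus zero, but we have no proof in general.

\begin{conjecture}
A doubly periodic surface with $2m$ top ends and $2n$ bottom ends, not
parallel to each other, has genus at least $(m-1)(n-1)$.
\end{conjecture}

\section{Appendix: proofs of Lemmas \ref{lem:crit} and \ref{lem:ebar}}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Let $p$ be one of the free parameters $t_0,\dots,t_{2g},e_2,\dots,e_n$, and
let $\E(s)$ be the energy when $p$ is replaced by $p+s$. We show that
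\begin{equation}\label{eq:var}
 \E'(0)=4\pi\Res_pQ .
\end{equation}
At a maximum it then follows that $Q$ has poles at most at $0$ and $1$, both
simple. Since $Q=O(z^{-3})$, this forces $Q\equiv0$.

Choose a smooth real function $\chi$ of $|z-p|$ that equals $1$ near $p$ and
is supported in a disk containing no other corner or $e_k$. For small real $s$
the map $\Phi(z)=z+s\chi(z)$ is a diffeomorphism of $\overline H$. The matrix
\[
 M=(\det d\Phi)\,(d\Phi^T d\Phi)^{-1}
\]
is the identity outside a fixed half-annulus about $p$, and it differs from
the identity by $O(s)$.

Let $f$ be one of $u$, $v$, $h^*$. Let $f_s$ be the corresponding function of
the moved configuration, and write $f_s\circ\Phi=f+w$. Then $f+w$ has the same
prescribed values and jumps as $f$. It satisfies
$\operatorname{div}(M\nabla(f+w))=0$, with the conormal condition on the
Neumann intervals, and it is harmonic near all the special points. As in
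Remark \ref{rmk:green},
\[
 \int_H\nabla f\cdot\nabla w=0=\int_HM\nabla(f+w)\cdot\nabla w .
\]
Subtracting these identities gives
$\int M\nabla w\cdot\nabla w=\int(\nabla f-M\nabla f)\cdot\nabla w$, and so
$D(w)=O(s^2)$. By the second identity,
\begin{align*}
 \int_H\big(M\nabla(f+w)\cdot\nabla(f+w)-|\nabla f|^2\big)
 &=\int_H(M\nabla f-\nabla f)\cdot\nabla f-\int_HM\nabla w\cdot\nabla w\\
 &=-8s\re\int_Hf_z^2\,\chi_{\bar z}+O(s^2).
\end{align*}
Now change variables by $\Phi$ in the integral for $\E(s)$, and use
$|\nabla h|=|\nabla h^*|$ and $(h^*_z)^2=-h_z^2$. Since
$Q(\bar z)=\overline{Q(z)}$, we obtain
\[
 \E'(0)=-8\re\int_HQ\,\chi_{\bar z}=-4\int_\C Q\,\chi_{\bar z}=4\pi\Res_pQ,
\]
which is (\ref{eq:var}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ebar}]
Let $q_i$ be real numbers and $p_i$ distinct points of $\C$. Remove disks of
small radii $r_i$ about the $p_i$ from the disk $|z|<N$. On what remains,
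Green's formula gives
\[
 \frac1{2\pi}\int\Big|\nabla\sum_iq_i\log|z-p_i|\Big|^2
 =\Big(\sum_iq_i\Big)^2\log N-\sum_iq_i^2\log r_i
 -\sum_{i\ne j}q_iq_j\log|p_i-p_j|+o(1).
\]
We integrate the three terms of $\bar\E$ over the part of $H$ where $|z|<N$
and $|z-e_k|>r$ for all $k$. For $h$, the formula gives
\[
 \pi\int|\nabla h|^2=n^2\log N-n\log r-\sum_{j\ne k}\log|e_j-e_k|+o(1).
\]
For $\bar v$, the integral $\pi\int|\nabla\bar v|^2$ is $n^2\log N+o(1)$ plus
a constant that depends only on $n$.

For $\bar u$, we use the coordinate $\omega$ and pass to the conjugate of
(\ref{eq:ubar}). By symmetry, the integral over the quadrant is one quarter of
the integral over the plane. We apply the formula with the charges
$\pm(-1)^k$ at the points $\pm\omega_k$, and with radii $r/(2\omega_k)$. The
result is
\[
 \pi\int|\nabla\bar u|^2=-n\log r+2\sum_k\log(2\omega_k)
 -\sum_{j\ne k}(-1)^{j+k}\log\frac{|\omega_j-\omega_k|}{\omega_j+\omega_k}+o(1).
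\]
The terms in $N$ and $r$ cancel in $\bar\E$. Since
$|e_j-e_k|=|\omega_j-\omega_k|(\omega_j+\omega_k)$, each ordered pair $j\ne k$
contributes $2\log(\omega_j+\omega_k)$ if $j+k$ is even, and
$2\log|\omega_j-\omega_k|$ if $j+k$ is odd. This is the stated formula.
\end{proof}

\end{document}
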